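\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}\newcommand{\cN}{\mathcal N}
\newcommand{\sW}{\mathsf W}\newcommand{\Win}{W_2^{\rm in}}
\newcommand{\Len}{\operatorname{Len}}\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}\newcommand{\Res}{\operatorname{Res}}
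\newcommand{\sd}{\operatorname{sd}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}\newcommand{\db}{\bar\partial}
\title{The Large-Degree Limit of Optimal Transport\\ between Algebraic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $L$ be an ample line bundle on a compact K\"ahler manifold. We prove that the
linear systems $|kL|$, with the inner quadratic Wasserstein distance, converge in
the Gromov--Hausdorff sense as $k\to\infty$. The limit is the space of all closed
positive $(1,1)$-currents in $c_1(L)$, with a geodesic distance obtained by
completing an explicit metric on K\"ahler forms. On $\PP^n$ the convergence has a
polynomial rate, and the limit distance is the value of a convex problem of
Benamou--Brenier type with a Hamilton--Jacobi dual. We also prove
$\Win\le CW_1^{1/2}$ with a constant independent of the line bundle, and the
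exponent is sharp. When lines have unit area, the space of degree-$d$
hypersurfaces in $\PP^n$ has squared diameter between $\pi/(4n)$ and $\sqrt2/n$
for every $d$.
\end{abstract}

\medskip\noindent\textbf{Keywords.} Optimal transport; linear systems; positive currents; Gromov--Hausdorff convergence; Toeplitz quantization.

\medskip\noindent\textbf{MSC 2020.} Primary 49Q22, 32U40; Secondary 14C20, 32Q15, 53C23.

\section{Introduction}

An effective divisor $D$ on a compact connected K\"ahler manifold $(X,\omega)$ of
dimension $n$ determines a probability measure $\mu_D$, its normalized volume
counted with multiplicities. Following Antonini, Cavalletti and Lerario
\cite{ACL}, one assigns to a continuous path in a linear system $|L|$ the
$W_2$-length of its curve of measures. The infimum of these lengths is the inner
Wasserstein distance $\Win$.

On $\PP^1$ this is the cost of matching two configurations of $d$ points. Its
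limit as $d\to\infty$ is the Monge--Kantorovich problem, which is convex and has a
dual. For $n\ge2$, completeness and compactness are known in each fixed degree
\cite{ACL,CCL,Yang}. Finding an optimal deformation, however, is a geodesic
problem for a singular metric on a space of dimension of order $d^n$, and the
sharp comparison with the coefficients in \cite{Yang} has an exponent $1/d$ that
tends to zero. We show that there is a continuum limit in every dimension, and we
identify it.

Let $\alpha$ be a K\"ahler class. Write $\cH_\alpha$ for the K\"ahler forms and
$\cT_\alpha$ for the closed positive $(1,1)$-currents in $\alpha$. Put
$dd^c=(i/\pi)\partial\db$ and
\[
 dV=\frac{\omega^n}{n!},\qquad
 m=\int_X\alpha\wedge\frac{\omega^{n-1}}{(n-1)!},\qquad
 \mu_T=\frac1m\,T\wedge\frac{\omega^{n-1}}{(n-1)!}\quad(T\in\cT_\alpha).
\]
For $T\in\cH_\alpha$ and a $(0,1)$-form $\beta$, let $|\beta|_T^2$ be the smallest
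function such that $(i/\pi)\bar\beta\wedge\beta\le|\beta|_T^2\,T$. For a smooth
\emph{complex-valued} function $f$, set
\begin{equation}\label{eq:A}
 A(T,f)=\frac1{2\pi m}\int_X|\db f|_T^2\,dV,
\end{equation}
and define on $\cH_\alpha$
\begin{equation}\label{eq:W}
 \sW(T_0,T_1)=\inf\left\{\int_0^1A(T_t,f_t)^{1/2}\,dt:\
 T_t\in\cH_\alpha,\ \partial_tT_t=dd^c\re f_t\right\}.
\end{equation}
The class of paths is specified in Definition~\ref{def:regular}. For $D\in|kL|$ we
write $T_D=k^{-1}[D]$, so that $\mu_{T_D}=\mu_D$.

\begin{theorem}[Large-degree limit]\label{thm:intro-main}
For every K\"ahler class $\alpha$, the metric completion of $(\cH_\alpha,\sW)$ is
$\cT_\alpha$ with its weak topology. It is compact and geodesic. If
$\alpha=c_1(L)$, there are numbers $\eps_k\to0$ such that
\begin{equation}\label{eq:main}
 \sW(T_D,T_{D'})\le\Win(D,D')\le\sW(T_D,T_{D'})+\eps_k
 \qquad\text{for all }D,D'\in|kL|,
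\end{equation}
and such that, for large $k$, the currents $T_D$ with $D\in|kL|$ are
$\eps_k$-dense in $\cT_\alpha$. In particular,
\[
 (|kL|,\Win)\longrightarrow(\cT_\alpha,\sW)
\]
in the Gromov--Hausdorff sense.
\end{theorem}

The divisors in \eqref{eq:main} may be singular or nonreduced. The completion is
identified in Section~\ref{sec:currents}, and the convergence is proved in
Section~\ref{sec:limit}. Optimal deformations of divisors subconverge to
geodesics of currents; see Corollary~\ref{cor:paths}. Since $T_{rD}=T_D$, the
theorem also gives $\sW(T_D,T_{D'})=\lim_r\Win(rD,rD')$. Thus $\sW$ is the cost of
deformation when divisors are allowed to split, as mass is in Kantorovich's
relaxation of Monge's problem.

The proof depends on an estimate that is uniform in the degree. On $\PP^n$ we
always use the Fubini--Study form with $\int_{\PP^1}\omega=1$, and we write
$P_{n,d}=|\mathcal O_{\PP^n}(d)|$. Distances in the normalization of \cite{ACL}
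are $\sqrt\pi$ times ours.

\begin{theorem}[Degree-free comparison]\label{thm:intro-comparison}
There is a constant $C_X$, depending only on $(X,\omega)$, such that for every
ample line bundle $L$ and all $D,D'\in|L|$,
\begin{equation}\label{eq:comparison}
 W_2(\mu_D,\mu_{D'})\le\Win(D,D')\le C_X\,W_1(\mu_D,\mu_{D'})^{1/2}.
\end{equation}
On $\PP^n$ with $n\ge2$, no exponent larger than $1/2$ is possible with a constant
independent of the degree, even if $W_1$ is replaced by $W_2$. For all $n,d\ge1$,
\begin{equation}\label{eq:diameter}
 \frac{\pi}{4n}\le\diam(P_{n,d},\Win)^2\le\frac{\sqrt2}{n}.
\end{equation}
\end{theorem}

Inequality \eqref{eq:comparison} is proved in Section~\ref{sec:divisors}, and the
other assertions in Section~\ref{sec:models}.

On projective space the limit problem can be posed directly for singular
currents. Let $J$ be the complex structure. To a real $(2n-2)$-form $\eta$
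associate the vector field $\xi_\eta$ such that
$d\eta\wedge\beta=\frac1n\beta(J\xi_\eta)\,\omega^n$ for all real $1$-forms
$\beta$.

\begin{theorem}[Action formula and duality]\label{thm:intro-action}
Let $X=\PP^n$ and $\alpha=[\omega]$. For all $T_0,T_1\in\cT_\alpha$,
\begin{equation}\label{eq:BB}
 \sW(T_0,T_1)^2=\min\left\{\frac1n\int_0^1\!\!\int_{\PP^n}
 T_t(v_t,Jv_t)\,\omega^n\,dt:\ \partial_tT_t+d(\iota_{v_t}T_t)=0\right\},
\end{equation}
where $T_t$ is a weakly continuous path in $\cT_\alpha$ from $T_0$ to $T_1$ and
$v$ is a Borel vector field. Moreover,
\begin{equation}\label{eq:dual}
 \frac12\sW(T_0,T_1)^2=\sup\left\{\int\eta_1\wedge T_1-\int\eta_0\wedge T_0\right\},
\end{equation}
the supremum being over smooth families of real $(2n-2)$-forms with
\begin{equation}\label{eq:HJ}
 \partial_t\eta_t\wedge S+\frac1{2n}S(\xi_{\eta_t},J\xi_{\eta_t})\,\omega^n\le0
 \quad\text{for every $(1,1)$-form }S\ge0.
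\end{equation}
For $L=\mathcal O(1)$, Theorem~\ref{thm:intro-main} holds with
$\eps_d=C_nd^{-c_n}$, where $c_n>0$.
\end{theorem}

This is proved in Section~\ref{sec:action}. Problem \eqref{eq:BB} is convex in the
variables $(T,\iota_vT)$. For $n=1$ it is the Benamou--Brenier problem, and
\eqref{eq:HJ} reads $\partial_t\eta+\frac12|\nabla\eta|^2\le0$. For $n\ge2$, each
solution of \eqref{eq:HJ} gives a lower bound for $\Win$ in every degree, and these
bounds are asymptotically exact.

One might expect the limit to be the length metric that $W_2$ induces on
$\cT_\alpha$ through $T\mapsto\mu_T$. It is not. On $\PP^n$ with $n\ge2$ the two
metrics are not even bi-Lipschitz equivalent (Proposition~\ref{prop:sharp}),
although they give the same length to every path of divisors
(Theorem~\ref{thm:length}).

\subsection{Proof outline}

Two K\"ahler forms with potentials $\varphi_0,\varphi_1$ are joined by smoothing
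the family $\max(\varphi_0,\varphi_1-t)$, and two divisors are joined inside the
pencil that they span. In both cases the length is controlled by the distribution
of the difference of the potentials. An elliptic estimate turns this into
\eqref{eq:comparison} and identifies the completion.

For the lower bound in \eqref{eq:main} we smooth a path of divisors by truncating
$\log|s_t|$ over a long logarithmic range. The action of the smoothed path tends
to the squared norm of a residue, and this norm is at most the Wasserstein speed.

For the upper bound we quantize a path $(T_t,f_t)$ by the linear equation
\begin{equation}\label{eq:flow}
 \dot s_t=k\,\Pi_t(f_ts_t),\qquad s_t\in H^0(X,kL),
\end{equation}
where $\Pi_t$ is the Bergman projection of a metric with curvature $T_t$. This
evolution is unitary, so a Gaussian section stays Gaussian. Its divisor follows
$T_t$, and the mean squared speed of the divisor is asymptotically at most
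$A(T_t,f_t)$. The endpoints of this path are random. Because
\eqref{eq:comparison} is uniform in $k$, they can be moved at small cost to any
prescribed divisors nearby.

\subsection{Relation to previous work}

Antonini--Cavalletti--Lerario \cite{ACL} introduced $\Win$ on $P_{n,d}$, showed
that it is complete and geodesic, and found its K\"ahler structure off the
discriminant. Cavalletti--Cecchi--Lerario \cite{CCL} extended the construction to
connected analytic sets of cycles on compact K\"ahler manifolds, which include
our linear systems. Yang \cite{Yang}, whose paper is our starting point,
identified the completion of the generic locus of a projective family of cycles
with its normalization, and proved that $P_{n,d}$ is compact, with the sharp
coefficient exponent $1/d$. These results concern a fixed family. We know of no
earlier comparison that is uniform in the degree, or identification of the limit,
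for $n\ge2$. Theorem~\ref{thm:length} is modeled on the length identity of
\cite{Yang}, and the use of averaged paths and of the distance to the support also
appears there. Our proofs do not rely on the results of \cite{CCL,Yang}.

The dynamical and Riemannian descriptions of $W_2$ are due to Benamou--Brenier
\cite{BB} and Otto \cite{Otto}, and our duality argument is the usual
Fenchel--Rockafellar one \cite{Villani}. Brenier--Duan \cite{BD} studied the
transport of closed forms by vector fields. An action of the same algebraic shape
as \eqref{eq:BB}, with an additional reaction term, was used by
Brenier--Vorotnikov for matrix-valued measures \cite{BV}. On K\"ahler forms, the
nearest relatives of \eqref{eq:A} are the Dirichlet metric \cite{CZ} and the
Otto-type metric of Berman--Lu \cite{BL}. Both use the moving volume form $T^n$.
In \eqref{eq:A} the volume form is fixed and the imaginary part of $f$ is free.

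Theorem~\ref{thm:intro-main} parallels the quantization of the Mabuchi distance by
spaces of Hermitian norms \cite{CS,BerProb} and the description of its completion
by Darvas \cite{Darvas}. Here the finite-dimensional spaces are the linear systems
themselves, and the completion contains every positive current. Approximation of a
single current by divisors is classical \cite{Dem82}. We use the Gaussian sections
of Shiffman--Zelditch \cite{SZ} and the peak sections of Tian \cite{Tian}. For real
$f$, equation \eqref{eq:flow} is parallel transport for the $L^2$ connection
studied by Berndtsson \cite{Ber09}. Ancona--Le~Floch \cite{ALF} studied the zeros
of a random section after a Toeplitz operator is applied to it.

We do not treat cycles of higher codimension. Formula \eqref{eq:BB} and the
polynomial rate are proved only on $\PP^n$, and the exponent $c_n$ is not
optimized.

\subsection{Organization}

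Section~\ref{sec:currents} constructs the metric space of currents.
Section~\ref{sec:divisors} proves \eqref{eq:comparison} and the lower bound in
\eqref{eq:main}, and Section~\ref{sec:limit} proves the upper bound.
Section~\ref{sec:action} contains the action formula, its dual and the rate.
Section~\ref{sec:models} gives explicit computations on $\PP^n$.

\section{Wasserstein geometry of positive currents}\label{sec:currents}

Fix $\theta\in\cH_\alpha$ and let $V=\int_XdV$. The set $\cT_\alpha$ is weakly
compact. Each of its elements is $\theta+dd^c\varphi$, where $\varphi$ belongs to
$L^p$ for all finite $p$ and is a decreasing limit of smooth potentials of forms in
$\cH_\alpha$ \cite{BK}. In particular, $\cH_\alpha$ is weakly dense. If
$T'-T=dd^cu$, then
\begin{equation}\label{eq:laplace}
 \mu_{T'}-\mu_T=\frac1{2\pi m}\,\Delta u\,dV,
\end{equation}
with $\Delta$ the Riemannian Laplacian. Hence the continuous map $T\mapsto\mu_T$ is
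injective, and both $W_1$ and $W_2$ metrize the weak topology of $\cT_\alpha$.

We write $\Len_\rho$ for length with respect to a distance $\rho$. Recall that a
weakly continuous curve of probability measures solving
$\partial_t\mu_t+\operatorname{div}(y_t\mu_t)=0$ satisfies
\begin{equation}\label{eq:CE}
 \Len_{W_2}(\mu_\cdot)\le\int\|y_t\|_{L^2(\mu_t)}\,dt;
\end{equation}
see \cite[Chapter~8]{AGS} and, for compact manifolds, \cite[Section~2]{ACL}.

\subsection{Regular transports}

\begin{definition}[Regular transport]\label{def:regular}
A \emph{regular transport} on $[a,b]$ consists of forms $T_t\in\cH_\alpha$ and a
Borel function $f:[a,b]\times X\to\C$, smooth in $x$ and bounded together with
each of its $x$-derivatives, such that
\[
 T_t=T_a+dd^c\int_a^t\re f_r\,dr.
\]
Its length is $\int_a^bA(T_t,f_t)^{1/2}dt$. The infimum in \eqref{eq:W} is taken
over regular transports.
\end{definition}

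Regular transports can be reversed, concatenated, and reparametrized by
bi-Lipschitz maps. Linear segments are examples. Thus $\sW$ is a finite length
pseudodistance. Replacing $(\alpha,T,f)$ by $(k\alpha,kT,kf)$ changes neither
$\mu_T$ nor $A$, so
\begin{equation}\label{eq:scaling}
 \sW(kT,kT')=\sW(T,T').
\end{equation}
At a given point we may choose coordinates in which
\begin{equation}\label{eq:diagonal}
 \omega=\frac i2\sum_jdz_j\wedge d\bar z_j,\qquad
 T=\frac i\pi\sum_j\lambda_j\,dz_j\wedge d\bar z_j,\qquad
 |\db f|_T^2=\sum_j\frac{|f_{\bar j}|^2}{\lambda_j}.
\end{equation}

\begin{lemma}\label{lem:lower}
For $T,T'\in\cH_\alpha$ one has $W_2(\mu_T,\mu_{T'})\le\sW(T,T')$.
\end{lemma}
\begin{proof}
Consider a regular transport. In the coordinates \eqref{eq:diagonal}, the density
of $\mu_{T_t}$ is $\rho=2\sum\lambda_j/(\pi m)$. For a smooth real function $\phi$,
Stokes' formula and $d\omega=0$ give
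\[
 \frac d{dt}\int\phi\,d\mu_{T_t}
 =-\frac2{\pi m}\re\int_X\sum_j\phi_jf_{\bar j}\,dV.
\]
So the field $y$ with $dz_j(y)=-f_{\bar j}/(\pi m\rho)$ solves the continuity
equation. It satisfies
\[
 \rho|y|^2=\frac{\sum|f_{\bar j}|^2}{2\pi m\sum\lambda_j}
 \le\frac{|\db f|_T^2}{2\pi m},
\]
and \eqref{eq:CE} applies.
\end{proof}

\begin{lemma}\label{lem:chain}
On an open set, let $S_0$ and $S_1=S_0+dd^cu$ be smooth semipositive forms, with
$u$ smooth, and let $F$ be holomorphic. Let $\chi$ be smooth and convex with
$0\le\chi'\le1$. Then $T=S_0+dd^c\chi(u)$ dominates
$(1-\chi'(u))S_0+\chi'(u)S_1$. Where $T$ is positive definite,
\[
 \bigl|\db(\chi'(u)F)\bigr|_T^2\le\chi''(u)|F|^2.
\]
\end{lemma}
\begin{proof}
Both assertions follow from the identities
\[
 T=(1-\chi'(u))S_0+\chi'(u)S_1+\frac i\pi\chi''(u)\,\partial u\wedge\db u,
 \qquad \db(\chi'(u)F)=\chi''(u)F\,\db u.\qedhere
\]
\end{proof}

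\subsection{H\"older control and completion}

For a real measurable function $u$ on $X$, define
\[
 \cN(u)=\inf_w\ \frac1{2\pi m}\int_Xw(u)\,dV\int_\R\frac{dr}{w(r)},
\]
where $w:\R\to(0,\infty)$ is continuous. Let $\bar u$ and $\sd(u)$ be the mean and
standard deviation of $u$ for the probability measure $dV/V$. Norms
$\|\cdot\|_p$ refer to the same measure.

\begin{lemma}\label{lem:N}
Let $T,T'\in\cT_\alpha$ and $T'-T=dd^cu$. With constants depending only on
$(X,\omega)$,
\begin{gather}
 \|u-\bar u\|_{1+1/(2n)}\le Cm\,W_1(\mu_T,\mu_{T'}),\label{eq:elliptic}\\
 \cN(u)\le\frac Vm\sd(u),\qquad
 \cN(u)\le C_X^2\,W_1(\mu_T,\mu_{T'}).\label{eq:N}
\end{gather}
\end{lemma}
\begin{proof}
Given a smooth function $\psi$, solve $\Delta\phi=\psi-\bar\psi$. Since $2n+1$
exceeds the real dimension, the $W^{2,2n+1}$ estimate and Sobolev embedding give
$\operatorname{Lip}(\phi)\le C\|\psi\|_{2n+1}$. By \eqref{eq:laplace},
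\[
 \int_X(u-\bar u)\psi\,dV=2\pi m\int\phi\,d(\mu_{T'}-\mu_T)
 \le Cm\|\psi\|_{2n+1}W_1(\mu_T,\mu_{T'}).
\]
This proves \eqref{eq:elliptic} by duality.

Let $p>1$ and $a>\|u-\bar u\|_p$, and take $w(r)=a^p+|r-\bar u|^p$. Then
$\int w(u)\,dV\le2a^pV$ and $\int dr/w=I_pa^{1-p}$, where
$I_p=\int_\R(1+|r|^p)^{-1}dr$. Therefore
\[
 \cN(u)\le\frac{I_pV}{\pi m}\|u-\bar u\|_p.
\]
The choices $p=2$, with $I_2=\pi$, and $p=1+1/(2n)$ give \eqref{eq:N}.
\end{proof}

\begin{proposition}\label{prop:slide}
If $T,T'\in\cH_\alpha$ and $T'-T=dd^cu$, then $\sW(T,T')^2\le\cN(u)$.
\end{proposition}
\begin{proof}
Choose $\chi$ vanishing near $-\infty$ such that $\chi''$ is a smooth probability
density supported in $[-\eps,\eps]$. For $R>\sup|u|+\eps$, put
\[
 T_t=T+dd^c\chi(u-t),\qquad f_t=-\chi'(u-t),\qquad |t|\le R.
\]
By Lemma~\ref{lem:chain}, this is a regular transport from $T'$ to $T$, and
$|\db f_t|^2_{T_t}\le\chi''(u-t)$. By Cauchy--Schwarz its squared length is at most
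\[
 \int_\R\frac{dt}{w(t)}\cdot\frac1{2\pi m}\int_X\int_\R w(t)\chi''(u-t)\,dt\,dV.
\]
Let $\eps\to0$ and minimize over $w$.
\end{proof}

\begin{theorem}[Metric completion]\label{thm:completion}
The function $\sW$ extends continuously to a distance on $\cT_\alpha$ inducing the
weak topology. The resulting space is the completion of $(\cH_\alpha,\sW)$, and it
is compact and geodesic. If $T,T'\in\cT_\alpha$ and $T'-T=dd^cu$, then
\begin{equation}\label{eq:W-bounds}
 W_2(\mu_T,\mu_{T'})\le\sW(T,T')\le C_XW_1(\mu_T,\mu_{T'})^{1/2},\qquad
 \sW(T,T')^2\le\frac Vm\sd(u).
\end{equation}
\end{theorem}
\begin{proof}
On $\cH_\alpha$ the inequalities follow from Lemmas~\ref{lem:lower} and
\ref{lem:N} and Proposition~\ref{prop:slide}. Since $W_1\le W_2$, the distances
$\sW$ and $W_1$ are uniformly equivalent there. They have the same completion,
namely the compact space $\cT_\alpha$. The inequalities extend by continuity; for
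the last one, use that decreasing regularizations of potentials converge in $L^2$.
The completion is a compact length space, so it is geodesic.
\end{proof}

\section{Paths of divisors}\label{sec:divisors}

In this section $L$ is any ample line bundle and $\alpha=c_1(L)$. By
\eqref{eq:scaling}, the results apply equally to the currents $T_D$ with
$D\in|kL|$. Choose a Hermitian metric on $L$ with curvature $\theta$. The divisor
of a nonzero section $s$ satisfies $[D_s]=\theta+dd^c\log|s|$. The map
$D\mapsto[D]$ is a topological embedding of $|L|$ in $\cT_\alpha$. Fix a norm
$\|\cdot\|$ on $H^0(X,L)$.

\subsection{Logarithmic smoothing and pencils}

For each integer $M\ge2$, choose a smooth convex function $\chi_M$ that is constant
on $(-\infty,-2M]$, equals $(1-1/M)r$ for $r\ge-M$, and satisfies
$\chi_M''\le2/M$. For sections $s\ne0$ and $q$, set
\begin{equation}\label{eq:GM}
 G_M(s,q)=\frac1{2\pi m}\int_X\chi_M''(\log|s|)\left|\frac qs\right|^2dV.
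\end{equation}
We denote Lebesgue measure by $dA$. For every real $c$,
\begin{equation}\label{eq:mass}
 \frac1{2\pi}\int_\C\chi_M''(\log|\zeta|+c)\frac{dA(\zeta)}{|\zeta|^2}=1-\frac1M.
\end{equation}

\begin{lemma}\label{lem:smoothing}
For every Lipschitz path $s:[a,b]\to H^0(X,L)\setminus\{0\}$,
\[
 \Len_{W_2}(D_{s_\cdot})\le\Len_\sW(D_{s_\cdot})
 \le\liminf_{M\to\infty}\int_a^bG_M(s_t,\dot s_t)^{1/2}\,dt.
\]
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{eq:W-bounds}. For the second, put
\[
 T_t^M=\theta+dd^c\chi_M(\log|s_t|),\qquad
 f_t^M=\chi_M'(\log|s_t|)\frac{\dot s_t}{s_t}.
\]
Where $|s_t|<e^{-2M}$, these equal $\theta$ and $0$. Off the divisor, apply
Lemma~\ref{lem:chain} with $S_0=\theta$, $S_1=0$ and $F=\dot s_t/s_t$. It shows
that $T_t^M\ge\theta/M$, so that $(T^M,f^M)$ is a regular transport, and that
$A(T_t^M,f_t^M)\le G_M(s_t,\dot s_t)$. Since $|\chi_M(r)|\le|r|$, dominated
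convergence gives $T^M_t\to[D_{s_t}]$ for every $t$. Length is lower
semicontinuous under pointwise convergence of paths, which finishes the proof.
\end{proof}

The same semicontinuity makes the lengths averaged below measurable functions of
their parameters.

\begin{proposition}\label{prop:pencil}
For nonzero sections $s_0,s_1$ of $L$ and $u=\log|s_0/s_1|$,
\[
 \Win(D_{s_0},D_{s_1})^2\le\cN(u).
\]
\end{proposition}
\begin{proof}
We may assume that the sections are linearly independent. For
$\vartheta\in[0,2\pi)$, the divisors of
\[
 s_{t,\vartheta}=s_0+e^{t+i\vartheta}s_1,\qquad t\in\R,
\]
extend to a continuous path on $[-\infty,\infty]$ from $D_{s_0}$ to $D_{s_1}$. Let
$\ell_R(\vartheta)$ be the $W_2$-length of the part $|t|\le R$. By
Lemma~\ref{lem:smoothing}, Cauchy--Schwarz and Fatou's lemma,
\[
 \frac1{2\pi}\int_0^{2\pi}\ell_R(\vartheta)^2d\vartheta
 \le\int_\R\frac{dt}{w(t)}\cdot\liminf_{M\to\infty}\frac1{2\pi m}\int_XI_M\,dV,
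\]
where
\[
 I_M=\frac1{2\pi}\int_0^{2\pi}\!\!\int_{-R}^Rw(t)\,
 \chi_M''(\log|s_{t,\vartheta}|)
 \frac{|e^ts_1|^2}{|s_{t,\vartheta}|^2}\,dt\,d\vartheta.
\]
Fix $x$ outside both divisors and identify $L_x$ isometrically with $\C$. The
substitution $\zeta=s_{t,\vartheta}(x)$ is injective, and
$dA(\zeta)=|e^ts_1(x)|^2dt\,d\vartheta$. By \eqref{eq:mass}, $I_M(x)$ is the
integral of $w(t)\mathbf 1_{|t|\le R}$ against a measure of mass at most one,
supported in $|\zeta|\le e^{-M}$. As $\zeta\to0$ we have
$t=\log|\zeta-s_0(x)|-\log|s_1(x)|\to u(x)$. Hence
\[
 I_M\le\max_{[-R,R]}w,\qquad \limsup_MI_M(x)\le w(u(x)),
\]
and so $\limsup_M\int I_M\,dV\le\int w(u)\,dV$. Let $R\to\infty$ by monotone
convergence and minimize over $w$. The mean squared length of the full paths is at
most $\cN(u)$.
\end{proof}

Proposition~\ref{prop:pencil} and \eqref{eq:N} prove the upper bound in
\eqref{eq:comparison}. The lower bound holds by definition. In particular,
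$(|L|,\Win)$ is a compact geodesic space with its usual topology.

\subsection{Residues and Wasserstein speed}

Write $D_s=\sum a_iD_i$ with distinct irreducible components $D_i$, and suppose
that $q/s$ has at most simple poles. At a regular point of $\supp D_s$ with local
reduced equation $y=0$, let $\Res(q/s)$ be the normal vector on which $dy$ takes
the value of $yq/s$. It does not depend on $y$. Define
\[
 G(s,q)=\frac1m\sum_i\frac1{a_i}\int_{D_i}|\Res(q/s)|^2\,d\Vol_{D_i}.
\]
If $q/s$ has a pole of higher order, put $G(s,q)=\infty$.

Take coordinates $(z,z')\in\C\times\C^{n-1}$ and write
$dV=\varpi\,dA(z)\,dA(z')$. If $D_i$ is locally the graph $z=\zeta(z')$ and the
polar part of $q/s$ is $r(z')/(z-\zeta(z'))$, then
\begin{equation}\label{eq:graph}
 |\Res(q/s)|^2\,d\Vol_{D_i}=|r(z')|^2\,\varpi(\zeta(z'),z')\,dA(z').
\end{equation}
Indeed, the shear $z\mapsto z-\zeta(z')$ preserves Lebesgue measure, and along
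$D_i$ the form $dV$ is the product of the tangential and normal volume forms.

\begin{lemma}\label{lem:residue}
Let $s_\tau=s+\tau q+o(\tau)$ as $\tau\downarrow0$, with $s\ne0$. If
$W_2(\mu_{D_{s_\tau}},\mu_{D_s})\le\tau$ for small $\tau$, then $G(s,q)\le1$.
\end{lemma}
\begin{proof}
Let $Z=\supp D_s$. Any coupling moves the mass of $\mu_{D_{s_\tau}}$ into $Z$, so
the measures
\[
 \nu_\tau=\tau^{-2}\dist(\cdot,Z)^2\,\mu_{D_{s_\tau}}
\]
have mass at most one. Let $\nu$ be a weak limit along a sequence $\tau\to0$. It
is supported in $Z$.

Fix $\delta>0$ and a regular point of $Z$, where $D_s$ has multiplicity $a$. Choose
a coordinate box $\{|z|\le\eps\}\times U'$ around it in which $Z=\{z=0\}$ and the
metric tensor is within a factor $1+\delta$ of the Euclidean one. Let
$B'\subset U'$ be compact. For small $\tau$ and $z'\in B'$, the section
$s_\tau(\cdot,z')$ has $a$ zeros $\zeta_1,\dots,\zeta_a$ in the disk, and they tend
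to zero uniformly. Projection onto $z'$ does not increase Euclidean volume, so
\begin{equation}\label{eq:nu-box}
 m\,\nu_\tau(\{|z|\le\eps\}\times B')
 \ge(1+\delta)^{-n}\tau^{-2}\int_{B'}\sum_j|\zeta_j|^2\,dA(z').
\end{equation}
Let $r_l(z')$ be the coefficient of $z^{-l}$ in the Laurent series of $q/s$. The
argument principle and integration by parts give, for $l\ge1$ and uniformly on
$B'$,
\[
 \sum_j\zeta_j^l=-\frac l{2\pi i}\oint_{|z|=\eps}z^{l-1}\log\frac{s_\tau}s\,dz
 =-l\tau r_l+o(\tau).
\]
For $l\ge2$ we have $\sum|\zeta_j|^2\ge|\sum\zeta_j^l|^{2/l}$. The right side of
\eqref{eq:nu-box} is bounded, so $r_l$ vanishes identically. Thus the pole is at
most simple.

For $l=1$ we use $\sum|\zeta_j|^2\ge|\sum\zeta_j|^2/a$. Passing to the limit on the
compact set in \eqref{eq:nu-box}, and using \eqref{eq:graph} with
$\varpi\le(1+\delta)^n$, we obtain
\[
 m\,\nu(\{0\}\times B')\ge(1+\delta)^{-2n}\,\frac1a
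 \int_{\{0\}\times B'}|\Res(q/s)|^2\,d\Vol.
\]
As $B'$ is arbitrary, this is an inequality of measures near each regular point of
$Z$, and hence on the whole regular locus. It follows that
$G(s,q)\le(1+\delta)^{2n}\nu(X)\le(1+\delta)^{2n}$. Let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:cutoff}
If $G(s,q)<\infty$, then $G_M(s,q)\to G(s,q)$. For $s$ in a compact subset of
$H^0(X,L)\setminus\{0\}$, there is a constant $C$ such that
\[
 G_M(s,q)\le C\bigl(G(s,q)+\|q\|^2\bigr)\qquad\text{for all $q$ and $M$}.
\]
\end{lemma}
\begin{proof}
It is enough to consider $s$ near a fixed $s_*\ne0$ and to assume
$G(s,q)<\infty$. Around each point choose coordinates in which $s_*$ does not
vanish identically on the $z$-axis. After rescaling, there is a box
$\{|z|\le3\}\times U'$ such that $|s|$ is bounded below on
$\{1\le|z|\le3\}\times U'$, uniformly for $s$ near $s_*$. The number of zeros on a
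slice, counted with multiplicity, is then bounded. Finitely many of the smaller
boxes $\{|z|<1\}\times U'$ cover $X$. Let $\psi$ be a member of a subordinate
partition of unity.

By Sard's theorem, almost every slice meets $\supp D_s$ only at regular points and
transversally. On such a slice, let $\zeta_j$ be the distinct zeros and $a_j$ their
multiplicities. Then
\[
 \frac qs=\sum_j\frac{r_j}{z-\zeta_j}+F_0.
\]
The holomorphic part $F_0$ is the Cauchy integral of $q/s$ over $|z|=2$, so
$|F_0|\le C\|q\|$ for $|z|\le1$. Consider
\[
 Y_M(z')=\frac1{2\pi}\int_{|z|<1}\psi\varpi\,\chi_M''(\log|s|)
 \left|\frac qs\right|^2dA(z).
\]
The support of the integrand shrinks to the points $\zeta_j$. Along rays from
$\zeta_j$ one has $d\log|s|=(a_j+o(1))\,d\log|z-\zeta_j|$. Polar coordinates
therefore give
\begin{equation}\label{eq:slice-limit}
 Y_M(z')\longrightarrow\sum_j\frac{|r_j|^2}{a_j}(\psi\varpi)(\zeta_j,z').
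\end{equation}

On the support of the integrand, $|q/s|\le C\|q\|e^{2M}$. Hence the disks of radius
$e^{-2M}$ around the $\zeta_j$ contribute at most $C\|q\|^2$ to $Y_M$. Outside
these disks, the integral of $|z-\zeta_j|^{-2}$ is at most $CM$. Since
$\chi_M''\le2/M$,
\[
 Y_M(z')\le C\Bigl(\|q\|^2+\sum_j|r_j|^2\Bigr).
\]
The multiplicities are bounded, so by \eqref{eq:graph} the integral of the right
side over $U'$ is at most $C(\|q\|^2+G(s,q))$. Summing over the partition of unity
proves the bound. Dominated convergence in \eqref{eq:slice-limit}, together with
\eqref{eq:graph}, proves the limit.
\end{proof}

\subsection{The length identity}

\begin{theorem}[Length identity]\label{thm:length}
Every continuous path in $|L|$ has the same length for $W_2$ and for $\sW$.
Consequently $\sW([D],[D'])\le\Win(D,D')$ for all $D,D'\in|L|$.
\end{theorem}
\begin{proof}
Since $W_2\le\sW$, we may assume that the $W_2$-length is finite and that the path
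$D_t$ is parametrized by $W_2$-arclength.

We first lift it locally to a Lipschitz path of sections. On a short time interval
there is a coordinate ball, with center $x_0$, that meets none of the $D_t$.
Normalize the sections $s_t$ by fixing their value at $x_0$. The function
$\log|s_t/s_{t'}|$ is pluriharmonic on the ball and vanishes at $x_0$. By
\eqref{eq:elliptic}, it is within $C|t-t'|$ of a constant in $L^1$. Interior
estimates for this function and its conjugate give
$|\log(s_t/s_{t'})|\le C|t-t'|$ on a smaller ball. The supremum over that ball is a
norm on $H^0(X,L)$, so $s_t$ is Lipschitz.

At almost every time, Lemma~\ref{lem:residue} gives $G(s_t,\dot s_t)\le1$. By
Lemma~\ref{lem:cutoff}, the functions $G_M(s_t,\dot s_t)$ are uniformly bounded and
their limit is at most one. Lemma~\ref{lem:smoothing} and dominated convergence
show that the $\sW$-length over the interval is at most the length of the
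interval. Adding over finitely many intervals proves the theorem.
\end{proof}

\section{The large-degree limit}\label{sec:limit}

Fix $L$ and its Hermitian metric. Let $(T_t,f_t)$ be a regular transport on
$[0,1]$, and write
\[
 T_t=\theta+dd^c\varphi_t,\qquad \varphi_t=\varphi_0+\int_0^t\re f_r\,dr.
\]
Choose $\Lambda\ge2$ such that, for all $t$,
\begin{equation}\label{eq:Lambda}
 \|\varphi_t\|_{C^4}+\|f_t\|_{C^2}\le\Lambda,\qquad T_t\ge\Lambda^{-1}\omega.
\end{equation}
In this section $K$ stands for a power $\Lambda^N$. The exponent may increase from
line to line, but it depends only on $(X,\omega)$ and the Hermitian bundle $L$. The
polynomial dependence on $\Lambda$ is needed only for the rate in
Theorem~\ref{thm:intro-action}.

For sections of $kL$, put $|s|_t=|s|e^{-k\varphi_t}$ and
$\|s\|_t^2=\int_X|s|_t^2\,dV$. Let $\Pi_t$ be the orthogonal projection onto
$H=H^0(X,kL)$, and let $H_x\subset H$ consist of the sections vanishing at $x$.

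\subsection{Peak sections}

\begin{lemma}\label{lem:peak}
For $k\ge K$ and all $t,x$, the subspace $H_x$ is a hyperplane. Its unit normal
$\kappa_x$ for $\|\cdot\|_t$ satisfies
\begin{equation}\label{eq:bergman}
 K^{-1}k^n\le|\kappa_x(x)|_t^2\le Kk^n,
\end{equation}
and for every $s\in H_x$,
\begin{equation}\label{eq:peak}
 |\langle f_ts,\kappa_x\rangle_t|
 \le\left(\frac{|\db f_t|_{T_t}(x)}{\sqrt{2k}}+\frac Kk\right)\|s\|_t.
\end{equation}
\end{lemma}
\begin{proof}
We omit $t$. In a chart from a fixed finite atlas, expand the local weight of the
metric to third order at $x$. A change of frame removes the pluriharmonic terms. A
linear and then a quadratic change of coordinates normalize the remaining ones. We
obtain coordinates $z$ centered at $x$ and a holomorphic frame $\mathbf e$ of $L$
with $|\mathbf e|=e^{-\phi}$ and
\[
 \bigl|\phi-|z|^2\bigr|\le K|z|^4.
\]
Write $dV=\varpi\,dA$. Expanding $\log\varpi$ to first order gives a holomorphic
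affine function $Q$ with $K^{-1}\le|e^{Q(0)}|\le K$ and
$\bigl||e^Q|^2\varpi-1\bigr|\le K|z|^2$. By \eqref{eq:Lambda}, the coefficients of
the coordinate changes and the inverse of the linear one are bounded by $K$. These
statements therefore hold on a ball $|z|<2r$ with $1/K\le r\le1$. We may also
require $|\phi-|z|^2|\le|z|^2/4$ and $1/2\le|e^Q|^2\varpi\le2$ there. Then
\begin{equation}\label{eq:gauss}
 \Bigl|e^{-2k\phi}|e^Q|^2\varpi-e^{-2k|z|^2}\Bigr|
 \le K(|z|^2+k|z|^4)\,e^{-3k|z|^2/2}.
\end{equation}

Let $\psi$ be a radial cutoff supported in the ball, equal to one for $|z|\le r$,
with $0\le\psi\le1$ and $|d\psi|\le K$. Put
\[
 \sigma=b_k\,\psi\,e^Q\mathbf e^k,\qquad b_k=(2k/\pi)^{n/2}.
\]
Gaussian integration and \eqref{eq:gauss} give, for every complex linear form
$\ell$ with Euclidean norm $|\ell|$,
\begin{equation}\label{eq:moments}
 \|\sigma\|=1+O(K/k),\qquad
 \|\ell\sigma\|=\frac{|\ell|}{\sqrt{2k}}\bigl(1+O(K/k)\bigr),\qquad
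 \bigl\||z|^2\sigma\bigr\|\le K/k.
\end{equation}
If $s=Fe^Q\mathbf e^k$ is holomorphic on the ball, then
\begin{equation}\label{eq:reproduce}
 \langle s,\sigma\rangle=b_k^{-1}F(0)\bigl(1+O(K/k)\bigr)+O(K/k)\|s\|,
\end{equation}
where the norm is taken over the ball. Indeed, the first term is
$b_k\int F\psi e^{-2k|z|^2}dA$, by the mean value property. By \eqref{eq:gauss} and
$\phi\le5|z|^2/4$, the error is at most
\[
 Kb_k\int|F|e^{-k\phi}\,(|z|^2+k|z|^4)\,e^{-k|z|^2/4}\,dA,
\]
and Cauchy--Schwarz bounds this by $K\|s\|/k$.

For $k\ge K$, the curvature of $kL$ tensored with the anticanonical bundle
dominates $\omega$. H\"ormander's estimate \cite[Chapter~VIII]{DemBook} then gives
$\|\sigma-\Pi\sigma\|\le C\|\db\sigma\|$. Since $\db\sigma$ is supported in
$|z|\ge r$, we have $\|\db\sigma\|^2\le Ke^{-kr^2}$, and hence
$\|\sigma-\Pi\sigma\|\le K/k$. By \eqref{eq:reproduce}, the projection of $\sigma$
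onto $H_x$ also has norm at most $K/k$. As $\|\sigma\|=1+O(K/k)$, it follows that
$H_x\ne H$ and that, for a suitable phase of $\kappa_x$,
\[
 \|\kappa_x-\sigma\|\le K/k.
\]
Applying \eqref{eq:reproduce} to $s=\kappa_x$ proves \eqref{eq:bergman}.

Now let $s\in H_x$ have norm one. Replacing $\kappa_x$ by $\sigma$ in
\eqref{eq:peak} causes an error of at most $K/k$. Expand
\[
 f=f(x)+\ell_1(z)+\overline{\ell_2(z)}+O(K|z|^2),
 \qquad |\ell_2|=|\db f|_T(x),
\]
with $\ell_1,\ell_2$ complex linear. The section $(f(x)+\ell_1)s$ is holomorphic on
the ball and vanishes at $x$, so it contributes $O(K/k)$ by \eqref{eq:reproduce}.
The remainder contributes $O(K/k)$ by \eqref{eq:moments}. Finally,
$|\langle\bar\ell_2s,\sigma\rangle|\le\|\ell_2\sigma\|$, and \eqref{eq:moments}
gives \eqref{eq:peak}.
\end{proof}

\subsection{Transport of Gaussian sections}

\begin{proposition}\label{prop:random}
Let $k\ge K$, let $s_0$ be a standard complex Gaussian vector in
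$(H,\|\cdot\|_0)$, and let $s_t$ solve \eqref{eq:flow}. The divisors
$D_t=D_{s_t}$ satisfy
\begin{gather}
 \E\,\Len_{W_2}(D_\cdot)\le\int_0^1A(T_t,f_t)^{1/2}\,dt+Kk^{-1/2},
 \label{eq:random-length}\\
 \E\,\sW(T_{D_t},T_t)\le Kk^{-1/2}\qquad(0\le t\le1).\label{eq:random-close}
\end{gather}
\end{proposition}
\begin{proof}
Equation \eqref{eq:flow} is linear with bounded measurable coefficients. Its
solutions are Lipschitz, and for almost every $t$,
\[
 \frac d{dt}\|s_t\|_t^2
 =2k\re\langle f_ts_t,s_t\rangle_t-2k\int_X\dot\varphi_t|s_t|_t^2\,dV=0.
\]
The evolution is therefore unitary from $(H,\|\cdot\|_0)$ to $(H,\|\cdot\|_t)$, and
$s_t$ is a standard Gaussian vector for $\|\cdot\|_t$.

Fix $t$ and $x$, and decompose $s_t=g\kappa_x+s'$. Here $g$ has density
$\pi^{-1}e^{-|g|^2}$, and $s'$ is an independent standard Gaussian vector in $H_x$.
Every $q\in H$ satisfies $q(x)=\langle q,\kappa_x\rangle_t\,\kappa_x(x)$. Hence, for
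almost every $t$,
\[
 \frac{\dot s_t(x)}{s_t(x)}
 =k\langle f_t\kappa_x,\kappa_x\rangle_t
 +\frac kg\langle f_ts',\kappa_x\rangle_t.
\]
The first term is deterministic and bounded by $k\Lambda$. The variable
$\langle f_ts',\kappa_x\rangle_t$ is centered and independent of $g$. Its variance
$\Sigma^2$ is the squared norm of the functional in \eqref{eq:peak}. Moreover,
$\log|s_t(x)|-\log|g|$ is deterministic, so \eqref{eq:mass} gives
$\E\bigl[\chi_M''(\log|s_t(x)|)\,|g|^{-2}\bigr]\le2$. It follows that
\[
 \E\left[\chi_M''(\log|s_t(x)|)\left|\frac{\dot s_t(x)}{s_t(x)}\right|^2\right]
 \le2k^2\Sigma^2+\frac{2k^2\Lambda^2}M
 \le k\left(|\db f_t|_{T_t}(x)+\frac K{\sqrt k}\right)^2+\frac{2k^2\Lambda^2}M.
\]
For the bundle $kL$, the factor in front of \eqref{eq:GM} is $1/(2\pi km)$.
Integrating in $x$ and using Minkowski's inequality, we get
\[
 \bigl(\E\,G_M(s_t,\dot s_t)\bigr)^{1/2}
 \le A(T_t,f_t)^{1/2}+Kk^{-1/2}+K(k/M)^{1/2}.
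\]
Let $M\to\infty$ with $k$ fixed. Lemma~\ref{lem:smoothing}, Fatou's lemma and
Jensen's inequality give \eqref{eq:random-length}.

Next, $T_{D_t}-T_t=k^{-1}dd^cu$, where
\[
 u(x)=\log|s_t(x)|_t-\frac n2\log k
 =\log|g|+\frac12\log\bigl(k^{-n}|\kappa_x(x)|_t^2\bigr).
\]
By \eqref{eq:bergman}, $\E\,u(x)^2\le K$ for every $x$, so $\E\sd(u)\le K$. The
last inequality in \eqref{eq:W-bounds} gives $\E\,\sW(T_{D_t},T_t)^2\le K/k$, which
proves \eqref{eq:random-close}.
\end{proof}

\begin{corollary}\label{cor:upper}
For $k\ge K$ and all $D,D'\in|kL|$,
\[
 \Win(D,D')\le\int_0^1A(T_t,f_t)^{1/2}dt
 +C_XW_1(\mu_D,\mu_{T_0})^{1/2}+C_XW_1(\mu_{D'},\mu_{T_1})^{1/2}+Kk^{-1/4}.
\]
\end{corollary}
\begin{proof}
For almost every realization of the random path,
\[
 \Win(D,D')\le\Win(D,D_0)+\Len_{W_2}(D_\cdot)+\Win(D_1,D').
\]
By \eqref{eq:comparison} and $W_1\le\sW$,
\[
 \Win(D,D_0)\le C_XW_1(\mu_D,\mu_{T_0})^{1/2}+C_X\sW(T_0,T_{D_0})^{1/2},
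\]
and likewise at the other endpoint. Take expectations and apply
Proposition~\ref{prop:random}.
\end{proof}

\subsection{Convergence of distances and paths}

\begin{proof}[Proof of Theorem~\ref{thm:intro-main}]
The statements about the completion are Theorem~\ref{thm:completion}. The lower
bound in \eqref{eq:main} is Theorem~\ref{thm:length} for $kL$, combined with
\eqref{eq:scaling}.

Let $\delta>0$. Choose a finite subset of $\cH_\alpha$ that is $\delta$-dense in
$(\cT_\alpha,\sW)$. Join each pair of its points by a regular transport whose
length exceeds their distance by at most $\delta$. One value of $\Lambda$ serves
for all these transports. Given $D,D'\in|kL|$, apply Corollary~\ref{cor:upper} to
the transport whose endpoints are within $\delta$ of $T_D$ and $T_{D'}$. For
$k\ge K$ we obtain
\[
 \Win(D,D')\le\sW(T_D,T_{D'})+3\delta+2C_X\sqrt\delta+Kk^{-1/4},
\]
where $K$ depends on $\delta$ but not on $k,D,D'$. By \eqref{eq:random-close}, the
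image of $|kL|$ is $(\delta+Kk^{-1/2})$-dense. Letting $k\to\infty$ and then
$\delta\to0$ gives the numbers $\eps_k$. The map $D\mapsto T_D$ has distortion at
most $\eps_k$ and $\eps_k$-dense image, so the Gromov--Hausdorff distance is at
most $2\eps_k$.
\end{proof}

\begin{corollary}\label{cor:paths}
Every sequence of constant-speed minimizing geodesics $\gamma_k:[0,1]\to|kL|$, with
$k\to\infty$, has a subsequence converging uniformly to a minimizing geodesic of
$(\cT_\alpha,\sW)$. Conversely, every continuous path $T:[0,1]\to\cT_\alpha$ of
finite $\sW$-length is the uniform limit of paths in $|kL|$ whose $W_2$-lengths
converge to $\Len_\sW(T)$.
\end{corollary}
\begin{proof}
By \eqref{eq:main}, $\gamma_k$ is Lipschitz for $\sW$, with a constant that exceeds
the $\sW$-distance of its endpoints by at most $\eps_k$. The Arzel\`a--Ascoli
theorem gives a limit whose Lipschitz constant is at most the distance of its
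endpoints. Such a path is a minimizing geodesic.

For the converse, choose integers $N_k\to\infty$ with $N_k\eps_k\to0$. Approximate
each $T_{j/N_k}$ within $\eps_k$ by a divisor, and join consecutive divisors by
inner geodesics. The $j$th piece has length at most
$\sW(T_{j/N_k},T_{(j+1)/N_k})+3\eps_k$. Hence the paths converge uniformly to $T$,
and their lengths are at most $\Len_\sW(T)+3N_k\eps_k$. The reverse inequality in
the limit follows from Theorem~\ref{thm:length} and lower semicontinuity of
length.
\end{proof}

\section{Action formula and duality}\label{sec:action}

From now on $X=\PP^n$ and $\theta=\omega$, so that $dV/m=\omega^n/n$.

\subsection{Weak transports}

We regard a positive current $T$ as a form with measure coefficients. For Borel
vector fields $v,\xi$, the expression $T(v,J\xi)\,\omega^n$ is defined through the
matrix density of $T$ with respect to $\mu_T$. It is symmetric and semipositive. If
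$\int T(v,Jv)\,\omega^n<\infty$, then $\iota_vT$ has finite mass by
Cauchy--Schwarz.

A \emph{weak transport} is a pair $(T,v)$ admissible in \eqref{eq:BB} whose action
$\cE(T,v)$, the quantity minimized there, is finite. With $\beta_t=\iota_{v_t}T_t$,
the transport equation means that
\begin{equation}\label{eq:weak}
 \int\eta_1\wedge T_1-\int\eta_0\wedge T_0
 =\int_0^1\!\!\int\bigl(\partial_t\eta_t\wedge T_t+d\eta_t\wedge\beta_t\bigr)\,dt
\end{equation}
for all smooth families of real $(2n-2)$-forms. No condition is imposed on the
bidegree of $\eta$, so the equation includes the constraint $\db\beta^{0,1}=0$.

For a positive $(1,1)$-form $T$ and a real $1$-form $\beta$ whose coefficients are
measures in time and space, put
\[
 \cE^*(T,\beta)=\sup_\xi\frac1n\iint\bigl(2\beta(J\xi)-T(\xi,J\xi)\bigr)\,\omega^n,
\]
where $\xi$ runs over continuous time-dependent fields with compact support. This
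functional is convex, weakly lower semicontinuous, and invariant under time
translations and $U(n+1)$. Completing the square gives
$\cE^*(T,\iota_vT)\le\cE(T,v)$, with equality if $v$ is itself such a field.
Conversely, suppose that $\cE^*(T,\beta)<\infty$. Then
$\xi\mapsto\frac1n\iint\beta(J\xi)\,\omega^n$ is bounded for the Hilbert seminorm
$\cE(T,\cdot)^{1/2}$, and the Riesz theorem provides a Borel field $v$ with
\begin{equation}\label{eq:riesz}
 \beta=\iota_vT,\qquad \cE(T,v)\le\cE^*(T,\beta).
\end{equation}

For a K\"ahler form $T$ and a smooth function $f$, define $v$ by
\begin{equation}\label{eq:velocity}
 \iota_vT=-\frac i{2\pi}\bigl(\db f-\partial\bar f\bigr).
\end{equation}
In the coordinates \eqref{eq:diagonal}, $dz_j(v)=-f_{\bar j}/(2\lambda_j)$.
Therefore
\[
 d(\iota_vT)=-dd^c\re f,\qquad T(v,Jv)=\frac1{2\pi}|\db f|_T^2.
\]
Thus a regular transport on $[0,1]$ is a weak transport with action
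$\int_0^1A(T_t,f_t)\,dt$.

\begin{lemma}\label{lem:regularize}
Suppose that a weak transport of action $E$ joins $T_0$ to $T_1$, and let
$0<\eps<1/2$. There is a regular transport on $[0,1]$ of length at most
$\sqrt{(1+2\eps)E}$ whose endpoint measures are within $W_1$-distance $C\eps$ of
$\mu_{T_0}$ and $\mu_{T_1}$. It satisfies \eqref{eq:Lambda} with
$\Lambda=(1+E)\eps^{-N}$. The constants $C,N$ depend only on $n$.
\end{lemma}
\begin{proof}
Extend the transport to $t\in\R$ by constant paths with $v=0$. Average
$(T,\iota_vT)$ against a smooth probability density on $\R\times U(n+1)$, supported
on elements that move times and points by at most $\eps$. We can choose the density
so that each of its derivatives is bounded by a power of $1/\eps$. The group acts
transitively, so the average $(\tilde T,\tilde\beta)$ is smooth. The mass of
$\iota_vT$ is at most $C\sqrt E$, so each $C^r$ norm of the average is bounded by
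$1+E$ times a power of $1/\eps$. Put
\[
 T^\eps=(1-\eps)\tilde T+\eps\omega,\qquad \beta^\eps=(1-\eps)\tilde\beta.
\]
Then $T^\eps\ge\eps\omega$ and $\partial_tT^\eps+d\beta^\eps=0$, and $\beta^\eps$
vanishes outside $[-\eps,1+\eps]$. Convexity and invariance give
$\cE^*(T^\eps,\beta^\eps)\le E$. The measures of $T^\eps_{-\eps}$ and
$T^\eps_{1+\eps}$ are within $C\eps$ of $\mu_{T_0}$ and $\mu_{T_1}$.

The $(0,2)$-part of the transport equation says that $(\beta_t^\eps)^{0,1}$ is
$\db$-closed. Since $H^{0,1}(\PP^n)=0$, there is a unique $f_t$ of mean zero with
$\db f_t=2\pi i(\beta^\eps_t)^{0,1}$. By \eqref{eq:velocity}, $(T^\eps,f)$ is a
regular transport on $[-\eps,1+\eps]$ with $\int A\,dt\le E$. Elliptic estimates
bound $f_t$ and the mean-zero potential of $T_t^\eps$ as required. Cauchy--Schwarz
bounds the length, and an affine change of time brings the interval to $[0,1]$.
\end{proof}

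\subsection{Minimizers, duality and the rate}

\begin{proof}[Proof of Theorem~\ref{thm:intro-action}]
\emph{The action formula.} Lemma~\ref{lem:regularize} and \eqref{eq:W-bounds} show
that every weak transport has action at least $\sW(T_0,T_1)^2$.

For the converse, take regular transports $(T^j,f^j)$ on $[0,1]$ whose endpoints
tend to $T_0,T_1$ and whose lengths tend to $\sW(T_0,T_1)$. Reparametrize them
proportionally to $\int_0^t(A^{1/2}+1/j)$. Then
$A(T^j_t,f^j_t)\le\sW(T_0,T_1)^2+o(1)$ for almost every $t$, uniformly in $t$. By
the Arzel\`a--Ascoli theorem, a subsequence of the paths converges uniformly in
$\cT_\alpha$ to a path $T$. The $1$-forms \eqref{eq:velocity} have bounded mass in
time and space, so a further subsequence converges weakly to some $\beta$. Equation
\eqref{eq:weak} passes to the limit, and $\cE^*(T,\beta)\le\sW(T_0,T_1)^2$. Now
\eqref{eq:riesz} gives a minimizer in \eqref{eq:BB}.

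\medskip\noindent
\emph{Duality.} Let $\mathcal D$ be the supremum in \eqref{eq:dual}. For a weak
transport,
\[
 d\eta\wedge\iota_vT=\frac1nT(v,J\xi_\eta)\,\omega^n
 \le\frac1{2n}\bigl(T(v,Jv)+T(\xi_\eta,J\xi_\eta)\bigr)\,\omega^n.
\]
Together with \eqref{eq:weak} and \eqref{eq:HJ}, this gives
$\mathcal D\le\frac12\sW(T_0,T_1)^2$.

Let $\mathcal X$ be the Banach space of continuous pairs $(a,\xi)$ on
$[0,1]\times\PP^n$, where $a$ is a real $(n-1,n-1)$-form and $\xi$ a vector field.
Its dual consists of pairs $(T,\beta)$ with measure coefficients, acting by
$\iint\bigl(a\wedge T+\frac1n\beta(J\xi)\,\omega^n\bigr)$. Consider the convex set
\[
 \mathcal C=\Bigl\{(a,\xi):\
 a\wedge S+\tfrac1{2n}S(\xi,J\xi)\,\omega^n\le0\ \text{ for all }S\ge0\Bigr\}
\]
and the subspace $\mathcal Y$ of pairs $((\partial_t\eta)^{n-1,n-1},\xi_\eta)$.
Because a weak transport exists, the left side of \eqref{eq:weak} is a well-defined
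linear functional on $\mathcal Y$. Its supremum on $\mathcal Y\cap\mathcal C$ is
$\mathcal D$. The family $\eta_t=-t\omega^{n-1}$ gives a point of $\mathcal Y$ in
the interior of $\mathcal C$. By the Fenchel--Rockafellar theorem
\cite[Theorem~1.9]{Villani}, the functional extends to an element
$(T,\beta)\in\mathcal X^*$ whose supremum on $\mathcal C$ is $\mathcal D$.

This pair satisfies \eqref{eq:weak}. Testing with $\xi=0$ and $a\le0$ shows that
$T\ge0$. For any $\xi$, there is an $a$ that gives equality for all $S$ in the
definition of $\mathcal C$. Testing with these pairs gives
$\cE^*(T,\beta)\le2\mathcal D$, so $\beta=\iota_vT$ with
$\cE(T,v)\le2\mathcal D$.

It remains to see that $(T,v)$ is a weak transport. Taking
$\eta_t=c(t)\omega^{n-1}$ in \eqref{eq:weak} shows that the time marginal of
$T\wedge\omega^{n-1}$ is Lebesgue measure. Hence $T$ and $\beta$ disintegrate as
$T_t\,dt$ and $\beta_t\,dt$. By \eqref{eq:weak},
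$T_t=T_0-d\int_0^t\beta_r\,dr$ for almost every $t$. The right side is weakly
continuous, closed and cohomologous to $T_0$, and it ends at $T_1$. It is positive
of type $(1,1)$ for almost every $t$, hence for all $t$. Thus
$\sW(T_0,T_1)^2\le2\mathcal D$.

\medskip\noindent
\emph{The rate.} Let $D,D'\in P_{n,d}$. Apply Lemma~\ref{lem:regularize} to a
minimizer joining $T_D$ to $T_{D'}$, whose action is bounded in terms of $n$ by
\eqref{eq:W-bounds}. Corollary~\ref{cor:upper} then gives $C,N$, depending only on
$n$, such that
\[
 \Win(D,D')\le\sW(T_D,T_{D'})+C\sqrt\eps+\eps^{-N}d^{-1/4}
 \qquad\text{whenever }d\ge\eps^{-N}.
\]
Applying the same lemma to a constant path and using \eqref{eq:random-close}, we
find that every current is within $C\sqrt\eps+\eps^{-N}d^{-1/2}$ of $P_{n,d}$. For
large $d$, take $\eps=d^{-1/(8N)}$. The finitely many other degrees are covered by
increasing $C_n$.
\end{proof}

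\section{Explicit models in projective space}\label{sec:models}

We finish the proof of Theorem~\ref{thm:intro-comparison}. The lower bounds in this
section are obtained for currents and then transferred to hypersurfaces.

\subsection{Binary forms and the diameter}

A nonzero form $p(z_0,z_1)$ of degree $d$ defines a union $D_p$ of $d$ hyperplanes
in $\PP^n$. Let $\nu_p$ be the normalized counting measure of its roots in $\PP^1$.
Between two such arrangements, nothing is gained by passing through other
hypersurfaces.

\begin{proposition}\label{prop:binary}
For binary forms $p,q$ of degree $d$,
\[
 \Win(D_p,D_q)=\sW(T_{D_p},T_{D_q})=n^{-1/2}\,W_2(\nu_p,\nu_q).
\]
\end{proposition}
\begin{proof}
Match the roots optimally, and move the $l$th root along a geodesic at constant
speed $c_l$ for unit time. Its hyperplane is then carried by a one-parameter group
of rotations of the $(z_0,z_1)$-plane. In unitary coordinates in which the
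hyperplane is $z_0=0$, its points move with speed $c_l|z_1|/|z|$. The mean square
of this speed is $c_l^2/n$. Hence $\Win(D_p,D_q)^2\le W_2(\nu_p,\nu_q)^2/n$.

For the lower bound, let $\Gamma$ be an $(n-1)\times2$ standard complex Gaussian
matrix, and let $R$ be the norm of an independent standard Gaussian vector in
$\C^2$. Define a random line $j:\PP^1\to\PP^n$ by
$j[\zeta]=[R\zeta:\Gamma\zeta]$. If $\zeta$ is an independent uniform unit vector,
then $(R\zeta,\Gamma\zeta)$ is a standard Gaussian vector. Thus
$\E\,j_*\omega_{\PP^1}=\omega^n$ as measures.

A regular transport on $\PP^n$ pulls back to one on $\PP^1$, and
$|\db(j^*f)|_{j^*T}\le|\db f|_T\circ j$. Therefore
$\E\,A(j^*T,j^*f)\le nA(T,f)$. Lemma~\ref{lem:lower} on $\PP^1$ gives
\[
 \E\,W_2(j^*T,j^*T')\le\sqrt n\,\sW(T,T')\qquad(T,T'\in\cH_\alpha).
\]
Apply this to the K\"ahler forms
$T_p^\eps=\frac1{2d}dd^c\log(|p|^2+\eps|z|^{2d})$ and $T_q^\eps$. As $\eps\to0$, we
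have $T_p^\eps\to T_{D_p}$ and, almost surely, $j^*T_p^\eps\to\nu_p$. Bounded
convergence gives $W_2(\nu_p,\nu_q)\le\sqrt n\,\sW(T_{D_p},T_{D_q})$. Since
$\sW\le\Win$, the three quantities are equal.
\end{proof}

\begin{proof}[Proof of \eqref{eq:diameter}]
A round sphere of area one has squared diameter $\pi/4$. The lower bound is
Proposition~\ref{prop:binary} for $p=z_0^d$ and $q=z_1^d$.

For the upper bound, let $p,q$ be any nonzero forms of degree $d$ on $\C^{n+1}$ and
put $u=\log|p/q|$. For the bundle $\mathcal O(d)$ one has $V/m=1/(nd)$. By
Proposition~\ref{prop:pencil} and \eqref{eq:N}, it suffices to show that
$\sd(u)^2\le2d^2$.

Let $a,b$ be standard Gaussian vectors in $\C^{n+1}$, and let $\zeta,\zeta'$ be
uniform unit vectors in $\C^2$, all independent. Put $Z=\zeta_0a+\zeta_1b$ and
$Z'=\zeta_0'a+\zeta_1'b$. We estimate $I=\frac12\E(u(Z)-u(Z'))^2$ in two ways.

First condition on $a,b$. After factoring two binary forms, $u(Z)$ is a constant
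plus $2d$ terms $\pm\log|\langle\zeta,e\rangle|$ with $|e|=1$. Each
$|\langle\zeta,e\rangle|^2$ is uniform on $[0,1]$, so each term has standard
deviation $1/2$. The conditional variance is at most $d^2$, and hence $I\le d^2$.

Next condition on $\zeta,\zeta'$. After multiplying $Z'$ by a phase, which does not
change $u(Z')$, the vectors $Z,Z'$ are standard Gaussians with correlation
$r=|\langle\zeta,\zeta'\rangle|$. The covariance of $u(Z)$ and $u(Z')$ is
$\sum_{l\ge1}r^l\|u_l\|_{L^2}^2$, where $u_l$ is the Hermite component of degree
$l$. Since $u$ is even, $u_1=0$, and the covariance is at most $r^2\sd(u)^2$. As
$\E r^2=1/2$, we obtain $I\ge\frac12\sd(u)^2$.
\end{proof}

\subsection{Sharpness of the square root}

Let $n\ge2$, and consider the currents
\[
 S=\tfrac12dd^c\log(|z_0|^2+|z_1|^2),\qquad S_t=(1-t)S+t\omega\quad(0\le t\le1).
\]

\begin{proposition}\label{prop:sharp}
The curve $t\mapsto\mu_{S_t}$ is Lipschitz for $W_2$, but
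$\sW(S,S_t)\ge c\sqrt t$ for some $c>0$.
\end{proposition}
\begin{proof}
Let $Y=\{z_0=z_1=0\}$. The current $S$ has no mass on $Y$. Off $Y$ it is the
pullback of the Fubini--Study form by the linear projection to $\PP^1$. It has rank
one there, with nonzero eigenvalue $|z|^2/(|z_0|^2+|z_1|^2)\ge1$ relative to
$\omega$. Hence $\mu_{S_t}=\rho_t\,\omega^n$ with $\rho_t\ge1/n$.

Write $S=\omega+dd^c\varphi$. Then $|\nabla\varphi|\le C/\dist(\cdot,Y)$, which is
square-integrable because $Y$ has real codimension four. By \eqref{eq:laplace}, the
field $\nabla\varphi/(2\pi n\rho_t)$ solves the continuity equation for
$\mu_{S_t}$. Its norm in $L^2(\mu_{S_t})$ is bounded, so the first assertion
follows from \eqref{eq:CE}.

Choose a nonzero smooth real function $\psi$ supported away from $Y$. Put
$\Theta=S\wedge\omega^{n-2}$ and
\[
 F(T)=\int\psi^2\,T\wedge\Theta.
\]
This functional is weakly continuous, and it is positive on $\cH_\alpha$. Since
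$S\wedge S=0$ off $Y$, we have $F(S_t)=tF(\omega)$. Along a regular transport,
Stokes' formula gives
\[
 \frac d{dt}F(T_t)=-2\re\int\psi\,\frac i\pi\partial\psi\wedge\db f_t\wedge\Theta.
\]
Apply Cauchy--Schwarz pointwise to the semipositive Hermitian form defined by
$\Theta$, use $(i/\pi)\partial\bar f\wedge\db f\le|\db f|_T^2\,T$, and then apply
Cauchy--Schwarz to the integral. This gives
\[
 \left|\frac d{dt}F(T_t)\right|\le C\,A(T_t,f_t)^{1/2}F(T_t)^{1/2}.
\]
Thus $F^{1/2}$ is Lipschitz for $\sW$ on $\cH_\alpha$, and by continuity on
$\cT_\alpha$. Evaluating it at $S$ and $S_t$ proves the second assertion.
\end{proof}

Suppose now that $\Win\le CW_2^{\,b}$ holds on $P_{n,d}$ for all $d$, with $C$ and
$b>0$ independent of $d$. By Theorem~\ref{thm:intro-main}, $\sW\le CW_2^{\,b}$
holds on a dense subset of pairs in $\cT_\alpha$, and therefore everywhere.
Proposition~\ref{prop:sharp} gives $c\sqrt t\le C't^b$ for small $t$, so
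$b\le1/2$. This completes the proof of Theorem~\ref{thm:intro-comparison}.

\begin{thebibliography}{99}

\bibitem{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e,
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures},
2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{ALF}
M.~Ancona and Y.~Le~Floch,
\emph{Berezin--Toeplitz operators, Kodaira maps, and random sections},
arXiv:2206.15112.

\bibitem{ACL}
P.~Antonini, F.~Cavalletti, and A.~Lerario,
\emph{Optimal transport between algebraic hypersurfaces},
Geom. Funct. Anal. \textbf{35} (2025), 43--112.

\bibitem{BB}
J.-D.~Benamou and Y.~Brenier,
\emph{A computational fluid mechanics solution to the Monge--Kantorovich mass
transfer problem},
Numer. Math. \textbf{84} (2000), 375--393.

\bibitem{BL}
R.~J.~Berman and C.~H.~Lu,
\emph{From the K\"ahler--Ricci flow to moving free boundaries and shocks},
arXiv:1604.03259.

\bibitem{Ber09}
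B.~Berndtsson,
\emph{Curvature of vector bundles associated to holomorphic fibrations},
Ann. of Math. (2) \textbf{169} (2009), 531--560.

\bibitem{BerProb}
B.~Berndtsson,
\emph{Probability measures related to geodesics in the space of K\"ahler metrics},
arXiv:0907.1806.

\bibitem{BK}
Z.~B\l ocki and S.~Ko\l odziej,
\emph{On regularization of plurisubharmonic functions on manifolds},
Proc. Amer. Math. Soc. \textbf{135} (2007), 2089--2093.

\bibitem{BD}
Y.~Brenier and X.~Duan,
\emph{An integrable example of gradient flows based on optimal transport of
differential forms},
arXiv:1704.00743.

\bibitem{BV}
Y.~Brenier and D.~Vorotnikov,
\emph{On optimal transport of matrix-valued measures},
SIAM J. Math. Anal. \textbf{52} (2020), 2849--2873.

\bibitem{CZ}
S.~Calamai and K.~Zheng,
\emph{The Dirichlet and the weighted metrics for the space of K\"ahler metrics},
arXiv:1202.6610.

\bibitem{CCL}
F.~Cavalletti, L.~Cecchi, and A.~Lerario,
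\emph{Wasserstein geometry of analytic cycle spaces},
arXiv:2611.17496 (2026).

\bibitem{CS}
X.~Chen and S.~Sun,
\emph{Space of K\"ahler metrics (V): K\"ahler quantization},
arXiv:0902.4149.

\bibitem{Darvas}
T.~Darvas,
\emph{The Mabuchi completion of the space of K\"ahler potentials},
Amer. J. Math. \textbf{139} (2017), 1275--1313.

\bibitem{Dem82}
J.-P.~Demailly,
\emph{Courants positifs extr\^emaux et conjecture de Hodge},
Invent. Math. \textbf{69} (1982), 347--374.

\bibitem{DemBook}
J.-P.~Demailly,
\emph{Complex Analytic and Differential Geometry},
online book, Institut Fourier, Grenoble, 2012.

\bibitem{Otto}
F.~Otto,
\emph{The geometry of dissipative evolution equations: the porous medium equation},
Comm. Partial Differential Equations \textbf{26} (2001), 101--174.

\bibitem{SZ}
B.~Shiffman and S.~Zelditch,
\emph{Distribution of zeros of random and quantum chaotic sections of positive
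line bundles},
Comm. Math. Phys. \textbf{200} (1999), 661--683.

\bibitem{Tian}
G.~Tian,
\emph{On a set of polarized K\"ahler metrics on algebraic manifolds},
J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem{Villani}
C.~Villani,
\emph{Topics in Optimal Transportation},
Grad. Stud. Math. \textbf{58}, American Mathematical Society, Providence, 2003.

\bibitem{Yang}
J.~Yang,
\emph{Wasserstein metric normalization of projective cycle spaces},
arXiv:2609.15965 (2026).

\end{thebibliography}
\end{document}
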